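\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tors}{\mathrm{tors}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\title{Anti-invariant chains and $1$-cycles on real varieties}
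\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benoist and Wittenberg have shown that the real integral Hodge conjecture
determines the Borel--Haefliger classes of curves, and decides the existence
of curves of even genus, on smooth proper varieties with $H^2(X,\sO_X)=0$.
We give a short proof of this theorem, over any real closed field, by
identifying the target of the cycle class map with the homology of the
anti-invariant simplicial chains of the complex locus. The same method yields
their criterion for the conjecture and, without Bloch--Ogus theory, their
duality theorem for torsion $1$-cycles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a real closed field, let $C=R(\sqrt{-1})$ and let $G=\{1,\sigma\}$
be the Galois group of $C/R$. Throughout, $X$ denotes a smooth, proper and
geometrically irreducible variety of dimension $d\geq 1$ over~$R$. The real
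points of a curve in~$X$ form a cycle modulo~$2$ on~$X(R)$, and it is an old
problem to describe the image $H_1^\alg(X(R),\Z/2\Z)$ of the resulting map
\begin{align*}
\cl_R:\CH_1(X)\to H_1(X(R),\Z/2\Z)=H^{d-1}(X(R),\Z/2\Z),
\end{align*}
due to Borel and Haefliger~\cite{BH}. We also write
$\cl_R:\Pic(X)\to H^1(X(R),\Z/2\Z)$ for their map on divisors. Orthogonal
complements will refer to the perfect pairing $\langle-,-\rangle$ between
$H^1(X(R),\Z/2\Z)$ and $H_1(X(R),\Z/2\Z)$.

Building on work of Kahn~\cite{Kahn}, Krasnov~\cite{Krasnov} and
van~Hamel~\cite{vH}, Benoist and Wittenberg~\cite{BW} approached this problem
through the equivariant cycle class map
\begin{align*}
\cl:\CH_1(X)\to H^{2d-2}_G(X(C),\Z(d-1))_0.
\end{align*}
The subscript~$0$ stands for a topological condition, which we recall
in~\S\ref{subsec:reminders}. When $H^2(X,\sO_X)=0$, their \emph{real integral
Hodge conjecture for $1$-cycles} is the property that this map is onto. The
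purpose of this note is to give a simpler proof of their main theorem.

\begin{introthm}[{\cite[Theorems~A and~3.16]{BW}; see \S\ref{subsec:proofA}}]
\label{th:A}
Suppose that $H^2(X,\sO_X)=0$ and that the real integral Hodge conjecture holds
for $1$-cycles on~$X$.
\begin{enumerate}[(i)]
\item One has $H_1^\alg(X(R),\Z/2\Z)=\cl_R(\Pic(X)[2^\infty])^\perp$.
\item Unless $X$ is a curve with a real point, the surjectivity of
$\Pic(X)[2^\infty]\to\Pic(X_C)^G[2^\infty]$ is necessary and sufficient for $X$
to contain a geometrically irreducible curve of even geometric genus.
\end{enumerate}
\end{introthm}

The exception in~(ii) is not mentioned in~\cite{BW}, but it is needed: on an
elliptic curve the map in question is onto, and the only curve has genus~$1$.
Assertion~(i) had been known earlier for several classes of surfaces, notably
for Enriques surfaces (Mangolte and van~Hamel~\cite{MvH}).

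The original proof recovers $\cl_R$ from $\cl$ by a theorem of Kahn and Krasnov.
It then inverts the equivariant Euler class of the normal bundle of $X(R)$
in~$X(C)$, so as to split the localisation sequences and to construct a
self-dual long exact sequence \cite[Theorem~1.12]{BW}. The parity of the genus
is handled with theorems of Witt and Geyer on real curves. We know of no other
proof; the recent works~\cite{BL} and~\cite{Wu} treat related questions by means
of the same self-dual sequence.

None of these results is used below. We triangulate $X(C)$ and consider the
complex~$A_*$ of integral chains~$z$ such that $\sigma z=-z$. A count of
dimensions shows that a class satisfies the topological condition exactly when
it is supported on the $2$-skeleton. This gives an isomorphism
(Proposition~\ref{prop:main})
\begin{align*}
H_2(A_*)\simeq H^{2d-2}_G(X(C),\Z(d-1))_0.
\end{align*}
An anti-invariant $2$-cycle can be cut into two conjugate halves. For a curve,
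the Borel--Haefliger class is the real part of the boundary of one half,
and~(i) comes down to the adjunction between boundary and coboundary.
Assertion~(ii) comes down to the fact that on a closed surface, $w_1^2$ is the
Euler characteristic modulo~$2$.

The two other theorems stated in the introduction of~\cite{BW} follow with
little extra work.

\begin{introthm}[{\cite[Theorems~B and~3.22]{BW}; see \S\ref{subsec:proofB}}]
\label{th:B}
Suppose that $H^2(X,\sO_X)=0$, that $\Pic(X_C)[2]=0$ and that $H_2(X(C),\Z)$ is
generated by classes of curves in~$X_C$. The real integral Hodge conjecture for
$1$-cycles on~$X$ then amounts to the surjectivity of $\cl_R$ on $1$-cycles
when $X(R)\neq\emptyset$, and to the presence in~$X$ of a geometrically
irreducible curve of even geometric genus when $X(R)=\emptyset$.
\end{introthm}

As in~\cite{BW}, this applies to rationally connected and to simply connected
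Calabi--Yau threefolds, by Voisin's theorem~\cite{Voisin} and the Lefschetz
principle. (If~$X$ is not projective, pass to a projective birational model
of~$X_C$, and use~\cite{Totaro} in the Calabi--Yau case.)

\begin{introthm}[{\cite[Theorem~C, Corollary~5.5]{BW}; see \S\ref{subsec:proofC}}]
\label{th:C}
Under the hypotheses of Theorem~\ref{th:A}, suppose that $\CH_0(X_{C'})$ is
supported on a surface for some algebraically closed field $C'\supseteq C$ of
infinite transcendence degree over~$\Q$ (for instance $C'=\CC$, if $R=\R$). Then
$\cl_R(\CH_1(X)[2^\infty])=\cl_R(\Pic(X))^\perp$.
\end{introthm}

Our tools are classical. The complex $A_*$ and its map to the chains of the
real locus are an integral form of Smith theory \cite[Chapter~III]{Bredon},
whose version modulo~$2$ has long been applied to real varieties
(see~\cite{DeKh}, \cite{Nikulin}). Passing from equivariant homology to the
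homology of the real locus is the point of view of~\cite{MvH} and~\cite{vH}.
Wu relations such as $w_1^2=w_2$ are exploited systematically, for varieties
without real points, in~\cite{BWWu}. The closest earlier statement to
Proposition~\ref{prop:main} is \cite[Lemma~3.5]{BW}, which is proved there with
the Euler class; the two correspond under Poincar\'e duality on
$(X(C)\setminus X(R))/G$. From~\cite{BW} we keep the use of the Kummer,
localisation and Hochschild--Serre sequences with coefficients in $\Q/\Z(1)$,
and the blowing-up argument of~\S\ref{subsec:proofA}.

We compare chains with equivariant cohomology in~\S\ref{sec:chains} and prove
Theorem~\ref{th:A} in~\S\ref{sec:curves}. Theorems~\ref{th:B} and~\ref{th:C} are
the subject of~\S\ref{sec:complements}.

\section{Equivariant cohomology and simplicial chains}
\label{sec:chains}

In this section we fix notation, choose a triangulation, and compute the target
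of the cycle class map.

\subsection{Reminders}
\label{subsec:reminders}

Topological notions are understood in the semi-algebraic sense; for $R=\R$ they
have their usual meaning. Triangulations, simplicial cohomology, homotopy
invariance and Poincar\'e duality are available over any~$R$ (see~\cite{DK},
\cite{Delfs}). The spaces $X(C)$ and $X(R)$ are complete manifolds of
dimensions~$2d$ and~$d$, and $X(C)$ is connected. For a $G$-module~$M$, we
denote by $M(j)$ the same group with the action of~$\sigma$ multiplied
by~$(-1)^j$. The orientation sheaf of $X(C)$ is $\Z(d)$.

When $G$ acts trivially on a space~$V$, there is a decomposition
\begin{align}
\label{eq:decomposition}
H^{2d-2}_G(V,\Z(d-1))=\bigoplus_p H^p\big(V,H^{2d-2-p}(G,\Z(d-1))\big),
\end{align}
functorial in~$V$. By definition (see \cite[Definition~1.19,
Remark~1.20~(i)]{BW}), a class lies in $H^{2d-2}_G(X(C),\Z(d-1))_0$ if the
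components of index $p<d-1$ of its restriction to $X(R)$ vanish. In this range,
the coefficient group is $\Z/2\Z$ if $p\equiv d-1 \bmod 2$ and is zero
otherwise. The condition therefore bears only on the indices $p\leq d-3$.

We identify $\mu=\Q/\Z(1)$ with the group of roots of unity of~$C$. One has
$\mu^G=\Z/2\Z$, $H^1(G,\mu)=0$ and $H^2(G,\mu)=H^2(G,\mu^G)=\Z/2\Z$. With
torsion coefficients, the \'etale cohomology of~$X$ is the equivariant
cohomology of~$X(C)$ (see \cite[Corollary~15.3.1]{Scheiderer}). Since
$R^*\otimes\Q/\Z=0$, the Kummer sequence gives
\begin{align}
\label{eq:kummer}
H^1_G(X(C),\mu)=\Pic(X)_\tors,\qquad H^1(X(C),\mu)=\Pic(X_C)_\tors.
\end{align}

\subsection{Choice of a triangulation}
\label{subsec:triangulation}

For an integral closed curve $B\subseteq X$, set $e(B)=1\in\Z/2\Z$ if~$B$ is
geometrically irreducible of even geometric genus, and $e(B)=0$ otherwise. The
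triples $(\cl(B),\cl_R(B),e(B))$ lie in a finitely generated abelian group. We
fix curves $B_1,\dots,B_m$ whose triples generate the same subgroup as those of
all integral curves. A linear relation between $\cl$, $\cl_R$ and~$e$ then holds
for all curves as soon as it holds for the~$B_i$.

Triangulate the semi-algebraic space $X(C)/G$ (see~\cite{Brumfiel}) so that
$X(R)$ and the $B_i(C)/G$ are subcomplexes and the singular points of the~$B_i$
are vertices. After a barycentric subdivision, this lifts to a $G$-invariant
triangulation of~$X(C)$, which we fix. A simplex is either contained in~$X(R)$
or distinct from its conjugate. We write $S_*(K)$ for the integral simplicial
chain complex of a subcomplex~$K$, with $S_p(K)$ in cohomological degree~$-p$.

\subsection{Anti-invariant chains}

Let
\begin{align*}
A_*=\{z\in S_*(X(C));\ \sigma z=-z\}=\big(S_*(X(C))(1)\big)^G.
\end{align*}
A basis of $A_*$ is given by the chains $s-\sigma s$, where we pick one oriented
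simplex~$s$ in each conjugate pair of simplices not contained in~$X(R)$. Thus
$A_*$ is also the complex of invariants of $S_*(X(C),X(R))(1)$.

Chains and cochains relative to the fixed locus form bounded complexes of
induced $G$-modules. The hypercohomology $\HH^*(G,-)$ of such a complex is the
cohomology of its subcomplex of invariants. In particular, for an abelian
group~$\Lambda$, the groups $H^*_G(X(C),X(R),\Lambda(1))$ are computed by the
$\Lambda$-valued cochains~$f$ that vanish on $X(R)$ and satisfy
$f(\sigma s)=-f(s)$. Associating with~$f$ the map $s-\sigma s\mapsto f(s)$
identifies the complex of these cochains with $\Hom(A_*,\Lambda)$. Hence
\begin{align}
\label{eq:relative}
H^2_G(X(C),X(R),\Lambda(1))=\Hom(H_2(A_*),\Lambda)
\quad\text{for }\Lambda\in\{\Q,\Q/\Z\}.
\end{align}

We use Poincar\'e duality in the following form: for $G$-stable subcomplexes
$K\subseteq X(C)$, there are isomorphisms
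\begin{align}
\label{eq:duality}
H^{2d-2}_{G,K}(X(C),\Z(d-1))=\HH^{-2}(G,S_*(K)(1))
\end{align}
compatible with inclusions of subcomplexes. Let us recall why. Let $\sS_p$ be
the direct sum of the constant sheaves $\Z_s$ on the closed oriented
$p$-simplices~$s$. With the simplicial boundary, these form a $G$-equivariant
complex of sheaves whose stalks compute the local homology of~$X(C)$. So
$\sS_*(1)$ is quasi-isomorphic to $\Z(d-1)[2d]$. The cohomology of $\Z_s$ with
support in~$K$ is $\Z$, in degree~$0$, if $s\subseteq K$. It vanishes otherwise,
as $s\setminus K$ is then star-shaped. This gives~\eqref{eq:duality}.

If $\dim(K)\leq 2$, the right-hand side of~\eqref{eq:duality} is just the group
of anti-invariant $2$-cycles on~$K$. For $K=B_i(C)$, it is generated by the sum
$[B_i]$ of the triangles of~$B_i(C)$ with their complex orientation. By the
definition of the cycle class, the image of $[B_i]$ in $H^{2d-2}_G(X(C),\Z(d-1))$
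is~$\cl(B_i)$.

\subsection{The topological condition}

\begin{prop}
\label{prop:main}
The natural map
\begin{align*}
H_2(A_*)\to\HH^{-2}(G,S_*(X(C))(1))=H^{2d-2}_G(X(C),\Z(d-1))
\end{align*}
is injective, and its image is $H^{2d-2}_G(X(C),\Z(d-1))_0$.
\end{prop}

\begin{proof}
The map to $\HH^{-2}(G,S_*(X(C),X(R))(1))=H_2(A_*)$ is a retraction, whence the
injectivity. Let $K$ be the $2$-skeleton of~$X(C)$. By~\eqref{eq:duality}, the
image consists of the classes~$\alpha$ that vanish on $X(C)\setminus K$.

In the barycentric subdivision, let $D$ be the subcomplex spanned by the
barycentres of the simplices of dimension $\geq 3$. The usual linear deformation
retraction of $X(C)\setminus K$ onto~$D$ is equivariant, so it also retracts
$X(R)\setminus K$ onto the fixed locus~$D^G$. We have
\begin{align*}
\dim(D)\leq 2d-3\qquad\text{and}\qquad\dim(D^G)\leq d-3,
\end{align*}
a negative bound meaning that the complex is empty. The group
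$H^{2d-2}_G(D,D^G,\Z(d-1))$ is computed by invariant relative cochains, so it
vanishes by the first inequality. Therefore $\alpha$ vanishes on
$X(C)\setminus K$ if and only if it vanishes on $X(R)\setminus K$.

Now apply~\eqref{eq:decomposition} to $X(R)\setminus K$. By the second
inequality, the summands with $p>d-3$ are zero. For $p\leq d-3$, the restriction
map $H^p(X(R),\Z/2\Z)\to H^p(X(R)\setminus K,\Z/2\Z)$ is injective, because
\begin{align*}
H^p_{K\cap X(R)}(X(R),\Z/2\Z)=H_{d-p}(K\cap X(R),\Z/2\Z)=0.
\end{align*}
Hence $\alpha$ vanishes on $X(R)\setminus K$ if and only if the components of
index $p\leq d-3$ of its restriction to $X(R)$ vanish. This is the topological
condition.
\end{proof}

From now on we identify these two groups. The classes $\cl(B_i)$ lie in
$H_2(A_*)$, hence so do the classes of all curves. When $H^2(X,\sO_X)=0$, the
real integral Hodge conjecture for $1$-cycles says that
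$\cl:\CH_1(X)\to H_2(A_*)$ is onto.

\section{Classes of curves}
\label{sec:curves}

We now define two maps $\rho$ and $\varepsilon$ on $H_2(A_*)$ which extend
$\cl_R$ and~$e$, and we compute their images. The hypotheses of
Theorem~\ref{th:A} are not needed before~\S\ref{subsec:proofA}.

\subsection{The real locus of an anti-invariant cycle}

For a chain~$c$, let $c_R$ be the part of~$c$ carried by the simplices
of~$X(R)$. Define $\rho:A_p\to S_{p-1}(X(R))\otimes\Z/2\Z$ by
$\rho(s-\sigma s)=(\partial s)_R$. This does not depend on the choice of~$s$ in
its pair, so that
\begin{align*}
\rho(c-\sigma c)=(\partial c)_R \bmod 2\qquad\text{whenever }c_R=0.
\end{align*}
Applying this formula to $\partial c-(\partial c)_R$ shows that
$\rho\partial=\partial\rho$. We obtain a map
\begin{align*}
\rho:H_2(A_*)\to H_1(X(R),\Z/2\Z).
\end{align*}

\begin{lem}
\label{lem:rho}
One has $\rho\circ\cl=\cl_R$.
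\end{lem}

\begin{proof}
It suffices to consider the~$B_i$. An edge of $B_i(R)$ lies on exactly two
triangles of~$B_i(C)$, and $\sigma$ exchanges them. Hence $\rho([B_i])$ is the
sum of the edges of~$B_i(R)$, which represents $\cl_R(B_i)$.
\end{proof}

\begin{prop}
\label{prop:rho}
The image of $\rho$ is $\cl_R(\Pic(X)[2^\infty])^\perp$.
\end{prop}

\begin{proof}
As $H^1(G,\mu)=0$, we have $H^1_G(X(R),\mu)=H^1(X(R),\mu^G)$. In view
of~\eqref{eq:kummer} and~\eqref{eq:relative}, the exact sequence of the pair
$(X(C),X(R))$ with coefficients in~$\mu$ reads
\begin{align}
\label{eq:pair}
\Pic(X)_\tors\xrightarrow{\ r\ }H^1(X(R),\Z/2\Z)\xrightarrow{\ \delta\ }
\Hom(H_2(A_*),\Q/\Z)\to H^2_G(X(C),\mu).
\end{align}

We first check that $r=\cl_R$. Let $L$ be a line bundle and $t$ a trivialisation
of~$L^{\otimes n}$. Under~\eqref{eq:kummer}, $L$ corresponds to the
$\mu_{2n}$-torsor $T=\{v\in L;\ v^{\otimes 2n}=t^{\otimes 2}\}$. Each real fibre
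of~$L$ contains exactly two real points of~$T$, and they are opposite. Thus
$T(R)\to X(R)$ is the double covering of orientations of the real line
bundle~$L(R)$, and the restriction of the equivariant torsor $T(C)$ to~$X(R)$ is
induced by it. So $r(L)=w_1(L(R))$. This class is $\cl_R(L)$, since a rational
section of~$L$ changes sign precisely across the components of odd multiplicity
of its divisor.

Next, represent $u\in H^1(X(R),\Z/2\Z)$ by a cocycle with values in
$\mu^G=\frac12\Z/\Z$, and extend it by zero to an invariant $\mu$-valued
cochain~$\tilde u$ on~$X(C)$. The class $\delta(u)$ is represented by the
coboundary of~$\tilde u$, which sends $s-\sigma s$ to
$\tilde u(\partial s)=\tilde u((\partial s)_R)$. In other words,
\begin{align}
\label{eq:delta}
\delta(u)(z)=\tfrac12\langle u,\rho(z)\rangle\in\Q/\Z
\qquad\text{for }z\in H_2(A_*).
\end{align}
By the exactness of~\eqref{eq:pair}, the orthogonal complement of the image
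of~$\rho$ is therefore $\cl_R(\Pic(X)_\tors)$. This group equals
$\cl_R(\Pic(X)[2^\infty])$, as $\cl_R$ kills elements of odd order.
\end{proof}

\subsection{The parity of the genus}

Suppose that $X(R)=\emptyset$. Let $\omega\in H^1(X(C)/G,\Z/2\Z)$ be the class
of the double covering $X(C)\to X(C)/G$. Sending $s-\sigma s$ to the image
of~$s$ identifies $A_*/2A_*$ with the chains of $X(C)/G$ modulo~$2$. Evaluation
of~$\omega^2$ thus defines a map
\begin{align*}
\varepsilon:H_2(A_*)\to\Z/2\Z.
\end{align*}

\begin{lem}
\label{lem:epsilon}
If $X(R)=\emptyset$, then $\varepsilon(\cl(B))=e(B)$ for every integral closed
curve $B\subseteq X$.
\end{lem}

\begin{proof}
We may assume that $B$ is one of the~$B_i$. Its normalisation $B'\to B$ is an
isomorphism away from the vertices, so the triangulation lifts to~$B'(C)$. The
quotient $P=B'(C)/G$ is a triangulated closed surface, and $[B]$ modulo~$2$ is
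the image of its fundamental class. As only finite simplicial complexes are
involved, we may realise them over~$\R$.

Since $\sigma$ reverses the orientation of $B'(C)$, the map $B'(C)\to P$ is the
orientation covering, and $\omega$ pulls back to~$w_1(P)$. On a closed surface,
$w_1^2=w_2$, and $w_2$ evaluates to the Euler characteristic modulo~$2$ (see
\cite[\S11]{MS}). Hence $\varepsilon(\cl(B))=\chi(P)\bmod 2$. If $B'_C$ is
connected of genus~$g$, then $\chi(P)=1-g$. Otherwise $B'_C$ consists of two
conjugate curves of some genus~$g$, and $\chi(P)=2-2g$.
\end{proof}

\begin{prop}
\label{prop:epsilon}
The map $\Pic(X)[2^\infty]\to\Pic(X_C)^G[2^\infty]$ is onto if
$X(R)\neq\emptyset$. If $X(R)=\emptyset$, it is onto if and only if
$\varepsilon\neq 0$.
\end{prop}

\begin{proof}
By~\eqref{eq:kummer}, the Hochschild--Serre spectral sequence gives an exact
sequence
\begin{align*}
\Pic(X)_\tors\to\Pic(X_C)^G_\tors\to H^2(G,\mu)\to H^2_G(X(C),\mu).
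\end{align*}
As $H^2(G,\mu)=\Z/2\Z$, the map of the statement is onto if and only if the last
arrow is injective. A real point provides a retraction of this arrow. If
$X(R)=\emptyset$, the arrow sends the generator of $H^2(G,\mu)=H^2(G,\mu^G)$ to
the image of~$\omega^2$, which corresponds to $\frac12\varepsilon$
under~\eqref{eq:relative}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A}}
\label{subsec:proofA}

By hypothesis, the classes of curves generate $H_2(A_*)$. Assertion~(i) follows
from Lemma~\ref{lem:rho} and Proposition~\ref{prop:rho}. When $X(R)=\emptyset$,
assertion~(ii) follows from Lemma~\ref{lem:epsilon} and
Proposition~\ref{prop:epsilon}.

Suppose finally that $d\geq 2$ and that there exists $x\in X(R)$. By
Proposition~\ref{prop:epsilon}, we only need to produce a curve of even genus;
we do so as in \cite[Proposition~3.9]{BW}. Take a smooth projective
compactification of an affine neighbourhood~$U$ of~$x$, and intersect it with
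$d-2$ general hypersurfaces of large degree through~$x$. By Bertini's theorem,
this yields a smooth, geometrically irreducible surface. Let $Y$ be its
blowing-up at~$x$, with exceptional curve~$E$, and let $H$ be an ample divisor
on~$Y$. For $n\gg 0$, a general member $B$ of $|4nH+E|$ is smooth, geometrically
irreducible and birational to a curve in~$U$. Its genus~$g$ satisfies
\begin{align*}
2g-2=B\cdot(B+K_Y)\equiv E\cdot(E+K_Y)=-2 \pmod 4,
\end{align*}
so $g$ is even.\qed

\section{Norms and torsion cycles}
\label{sec:complements}

In this last section, we deduce Theorems~\ref{th:B} and~\ref{th:C} from the
results of~\S\ref{sec:curves}. We denote by $\pi:X_C\to X$ the projection.

\subsection{Norms}
\label{subsec:proofB}

Set $\phi=\rho$ if $X(R)\neq\emptyset$, and $\phi=\varepsilon$ otherwise.

\begin{lem}
\label{lem:norm}
If $\Pic(X_C)[2]=0$, every element of the kernel of~$\phi$ lies in the image of
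the norm map $1-\sigma:H_2(X(C),\Z)\to H_2(A_*)$.
\end{lem}

\begin{proof}
Let $z=(1-\sigma)c$, with $c_R=0$, be a cycle whose class is killed by~$\phi$.
The chain $\partial c$ is invariant, and $(\partial c)_R$ is a boundary
modulo~$2$ in~$X(R)$. After adding to~$c$ a chain of~$X(R)$, we may assume that
$(\partial c)_R$ is divisible by~$2$. We can then write
\begin{align*}
\partial c=(1+\sigma)b\qquad\text{and}\qquad\partial b=(1-\sigma)a
\end{align*}
for a $1$-chain~$b$ and a $0$-chain~$a$, since $(1+\sigma)\partial b=0$.

We may arrange that $\deg(a)=0$. If $X(R)\neq\emptyset$, add to~$a$ a multiple
of a real vertex. If $X(R)=\emptyset$, consider the transfer sequence modulo~$2$
of $X(C)\to X(C)/G$. Its connecting map, which is the cap product with~$\omega$,
takes the image of~$c$ to that of~$b$, and the image of~$b$ to that of~$a$. So
$\deg(a)\equiv\varepsilon(z)=0 \bmod 2$, and it suffices to add to~$a$ a
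multiple of $v+\sigma v$ for a vertex~$v$.

As $X(C)$ is connected, we now have $a=\partial b'$. Replacing $b$ with
$b-(1-\sigma)b'$ does not change $(1+\sigma)b$ and turns $b$ into a cycle. The
group $H_1(X(C),\Z)$ is finite of odd order, because
$H^1(X(C),\Z/2\Z)=\Pic(X_C)[2]=0$. Hence $nb=\partial c'$ for some odd~$n$. The
chain $nc-(1+\sigma)c'$ is a cycle with norm~$nz$. As $2z=(1-\sigma)z$ is also
the norm of a cycle, so is~$z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The groups $\Pic(X)\subseteq\Pic(X_C)$ have no $2$-torsion, so $\phi$ is onto by
Propositions~\ref{prop:rho} and~\ref{prop:epsilon}. The norm of the class of
$y\in\CH_1(X_C)$ is $\cl(\pi_*y)$, so the image of~$\cl$ contains the kernel
of~$\phi$ by Lemma~\ref{lem:norm}. Thus $\cl$ is onto if and only if
$\phi\circ\cl$ is onto. We conclude with Lemmas~\ref{lem:rho}
and~\ref{lem:epsilon}.
\end{proof}

\subsection{Torsion cycles}
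\label{subsec:proofC}

The hypothesis on zero-cycles enters only through the following standard
application of the method of Bloch and Srinivas.

\begin{lem}
\label{lem:diagonal}
In the situation of Theorem~\ref{th:C}, every numerically trivial $1$-cycle~$z$
on~$X_C$ has a nonzero multiple that is algebraically trivial.
\end{lem}

\begin{proof}
Neither equivalence relation is affected by an extension of algebraically closed
fields, so we work over~$C'$. By \cite[Proposition~1]{BS}, a nonzero multiple of
the diagonal is rationally equivalent to a combination of $d$-dimensional
subvarieties $\Gamma\subseteq X_{C'}\times X_{C'}$, each of which has either a
first projection of dimension $<d$ or a second projection of dimension
$\leq 2$. Let $f:Y\to X_{C'}$ be a projective resolution of that projection, and
let $\Gamma'$ be the strict transform of~$\Gamma$ in $Y\times X_{C'}$ or in
$X_{C'}\times Y$.

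In the first case, $\Gamma_*z=\Gamma'_*f^*z$. The cycle $f^*z$ is numerically
trivial of dimension $\leq 0$, hence algebraically trivial. In the second case,
$\Gamma_*z=f_*\Gamma'_*z$. The cycle $\Gamma'_*z$ is zero or is a numerically
trivial divisor on a surface, so it has a nonzero multiple that is algebraically
trivial (Matsusaka; see \cite[\S19.3.1]{Fulton}). The lemma follows by summing
over~$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $T=\cl_R(\CH_1(X)[2^\infty])=\cl_R(\CH_1(X)_\tors)$. We first claim that
$T=\rho(H_2(A_*)_\tors)$. By Lemma~\ref{lem:rho}, it suffices to show that any
torsion element of $H_2(A_*)$ is the class of a torsion element of $\CH_1(X)$.
By hypothesis, it can be written as~$\cl(z)$, and $\pi^*z$ is then numerically
trivial. The algebraically trivial classes form a divisible subgroup of
$\CH_1(X_C)$, as they come from Jacobians of curves. By
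Lemma~\ref{lem:diagonal}, we can therefore write $n\pi^*z=2ny$ with $n\geq 1$
and $y$ algebraically trivial. Then $2n(z-\pi_*y)=0$ and
$\cl(z-\pi_*y)=\cl(z)$, which proves the claim.

For $L\in\Pic(X)$ and $z\in\CH_1(X)$, we have
\begin{align}
\label{eq:degree}
\langle\cl_R(L),\cl_R(z)\rangle=\deg(L\cdot z)\bmod 2.
\end{align}
Indeed, on the normalisation of an integral curve, both sides count the real
zeros and poles of a rational section of~$L$. It follows that
$\cl_R(\Pic(X))\subseteq T^\perp$.

Conversely, let $u\in T^\perp$. By the claim and by~\eqref{eq:delta}, the map
$\delta(u):H_2(A_*)\to\Q/\Z$ kills torsion, so it lifts to a map
$\lambda:H_2(A_*)\to\Q$. Through~\eqref{eq:relative}, $\lambda$ defines a class
in $H^2_G(X(C),\Q(1))=H^2(X(C),\Q(1))^G$. Since $H^2(X,\sO_X)=0$, divisor classes
span $H^2(X(C),\Q(1))$, by the Lefschetz $(1,1)$ theorem and the Lefschetz
principle. Averaging over~$G$, we see that our class comes from some
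$\ell\in\Pic(X)\otimes\Q$.

Its image in $H^2_G(X(C),\mu)$ vanishes, by the exactness of~\eqref{eq:pair}. On
the other hand, $\Pic(X)\otimes\Q/\Z$ injects into this group, by the Kummer
sequence. Hence $\ell$ is the image of some $L\in\Pic(X)$.

Let $f$ be an anti-invariant cocycle representing~$\lambda$. If $z\in\CH_1(X)$
and if $c-\sigma c$ represents $\cl(z)$, then
\begin{align*}
\lambda(\cl(z))=f(c)=\tfrac12f(c-\sigma c)=\tfrac12\deg(L\cdot z).
\end{align*}
Comparing with~\eqref{eq:delta} and~\eqref{eq:degree}, we find that $u-\cl_R(L)$
is orthogonal to $H_1^\alg(X(R),\Z/2\Z)$. By Theorem~\ref{th:A}~(i), it belongs
to $\cl_R(\Pic(X)[2^\infty])$. Thus $u\in\cl_R(\Pic(X))$, as required.
\end{proof}

\end{document}
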